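\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\lambda}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\id}{\operatorname{id}}

\title{Quotients by free $\A^{0|n}$-actions via the Berezin integral, and embeddings into $\Pi$-projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Polishchuk's theorem that a superscheme with a free action of $\A^{0|n}$ is a Zariski torsor over a quotient superscheme.
The local trivialization is a ratio of two Berezin integrals. We also reprove his criterion for $\Pi$-projectivity by writing down the embedding directly.
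\end{abstract}

\maketitle

\section{Introduction}

In ordinary algebraic geometry the quotient by a free group action need not be a scheme, and when it is, the quotient map need not be Zariski locally trivial.
The odd additive supergroup $\A^{0|n}$ has neither defect. Polishchuk \cite[Thm.\ 3.1]{P} proved that, over any base, a superscheme with a free action of $\A^{0|n}$
is a Zariski torsor over a superscheme, and that the quotient inherits the properties of being smooth or of finite type.
The main purpose of this note is to derive this theorem from one formula (see Theorem \ref{quot-thm}).

Over a field, quotients of affine superschemes by free actions of finite supergroups were constructed by Zubkov \cite{Z}, and quotients of smooth superschemes
were studied by Masuoka, Oe and Takahashi \cite{MOT}. The proof in \cite{P} is an induction on $n$. The case $n=1$ uses a characterization of freeness by differentials,
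a structure lemma for the ring of invariants, and a localization argument. The inductive step uses a general lemma on taking quotients in stages.
Free $\A^{0|n}$-actions are also the subject of a recent preprint of Masuoka and Oe \cite{MO}, which classifies $\A^{0|n}$-torsors and treats supermanifolds as well.
Only excerpts of it were available to us, so we cannot compare its arguments with ours, and we claim no priority over it.

Our idea is to mark a point on each orbit by taking a center of mass. Freeness provides, locally, a function $b$ whose Berezin integral along the orbits is invertible.
The center of mass of $b$ on the orbit of $x$ is then $t\cdot x$ for
$$t=\frac{\int t\,b(tx)\,dt}{\int b(tx)\,dt},$$
and these centers form a slice for the action. This treats all $n$ at once, and the only fact needed is that the Berezin integral is translation invariant.
For $n=1$ the formula reduces, up to sign, to the normalization used in \cite[Prop.\ 2.1]{P}.
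The ingredients have classical models. Applying an integral to the canonical map of a coaction is a standard device of Hopf--Galois theory (see \cite{KT}),
and dividing the next-to-leading coefficient by the leading one is the usual way to get a local slice for ${\mathbb G}_a$ (see \cite{F}).

We also give a direct proof of the other theorem of \cite{P}, the criterion for $\Pi$-projectivity \cite[Thm.\ 4.2]{P} (see Theorem \ref{Pi-thm}).
Its easy direction, and the construction of an odd connection $\nabla$ with constant curvature, are taken from \cite{P}.
The argument there continues in two cases. For nonzero curvature one passes to quotients in an equivariant embedding. For zero curvature one descends a line bundle,
invokes a separate projectivity criterion, and embeds a projective superspace into a $\Pi$-projective one.
We replace both cases by the observation that an eigensheaf of $\nabla$ defines the embedding.

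\medskip

\noindent
{\it Conventions.} Odd functions square to zero, and the superscripts $\pm$ denote even and odd parts. Torsors are Zariski locally trivial.
Smooth means formally smooth and locally of finite presentation.

\section{Quotients by free $\A^{0|n}$-actions}

\subsection{Integration along the orbits}

In this section superschemes, morphisms and products are taken over a fixed superscheme $S$. Set $G=\A^{0|n}_S$, so that $G(T)$ is the additive group of $n$-tuples of odd functions on $T$.
The product $G\times T$ is the space $|T|$ with the structure sheaf $\OO_T[t]=\OO_T[t_1,\ldots,t_n]$, where the $t_i$ are odd.

For a superring $R$ and $P\in R[t]$, the {\it Berezin integral} $\int P\,dt\in R$ is the coefficient of $t_1\cdots t_n$ in $P$, coefficients being written on the left.
It is left $R$-linear and commutes with homomorphisms $R\to R'$. A translation changes each monomial by terms of lower degree, so
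\begin{equation}\label{transl-eq}
\int P(t+g)\,dt=\int P(t)\,dt \qquad\text{for } g\in (R^-)^n.
\end{equation}

An action $G\times X\to X$ restricts to the identity on $0\times X$. Hence it is the identity on underlying spaces, and every open $U\subset X$ is $G$-invariant.
For a function $b$ on $U$ and a point $x\in U(T)$, we write $b(tx)\in\OO(T)[t]$ for the pull-back of $b$ along the orbit map $G\times T\to U$ of $x$.
The expressions $\int b(tx)\,dt$ and $\int t_i\,b(tx)\,dt$ are functorial in $x$, so they define functions on $U$.

\subsection{Existence of the quotient}

As in \cite{P}, an action is called {\it free} if the morphism $G\times X\to X\times X$, $(g,x)\mapsto(gx,x)$, is a closed embedding.

\begin{theorem}\label{quot-thm}
Every free action of $G=\A^{0|n}_S$ on an $S$-superscheme $X$ has a categorical quotient $\pi:X\to Y$, and $\pi$ is a Zariski $G$-torsor.
The superscheme $Y$ is of finite type (resp., smooth) over $S$ whenever $X$ is.
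\end{theorem}

Everything follows from the next lemma.

\begin{lemma}\label{center-lem}
If the action is free, then each point $p\in X$ has an open neighborhood $U$ with a morphism $\theta:U\to G$ such that $\theta(gx)=\theta(x)+g$.
\end{lemma}

\begin{proof}
Take an affine neighborhood $U=\Spec A$ of $p$ lying over an affine open subset of $S$. By freeness, $G\times U\to U\times U$ is a closed embedding of affine superschemes.
In particular, we can write
$$t_1\cdots t_n=\sum_j a_j(x)\,b_j(tx)$$
with $a_j,b_j\in A$ homogeneous. Integration gives $1=\sum_j a_j(x)\int b_j(tx)\,dt$. Hence, for $b$ equal to one of the $b_j$, the homogeneous function
$$m(x)=\int b(tx)\,dt$$
does not vanish at $p$. So $m$ is even, and after shrinking $U$ it is invertible. Define odd functions
$$\theta_i(x)=-\,m(x)^{-1}\int t_i\,b(tx)\,dt,\qquad i=1,\ldots,n.$$
Replacing $x$ by $gx$ turns $b(tx)$ into $b((t+g)x)$. Thus \eqref{transl-eq} gives $m(gx)=m(x)$ and
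\[
\theta_i(gx)=-\,m(x)^{-1}\int (t_i-g_i)\,b(tx)\,dt=\theta_i(x)+g_i. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{quot-thm}]
Let $Y$ be the space $|X|$ with the sheaf of $G$-invariant functions, and let $\pi:X\to Y$ be the natural map.
For $(U,\theta)$ as in Lemma \ref{center-lem}, let $Z\subset U$ be the closed sub-superscheme $\theta=0$. The equivariant morphism
$$G\times Z\to U:(g,z)\mapsto gz$$
is an isomorphism, with inverse $x\mapsto\bigl(\theta(x),\,(-\theta(x))\cdot x\bigr)$.
The invariant functions on $G\times Z$ are the functions on $Z$. Hence the open subspace $|U|$ of $Y$ is isomorphic to $Z$, and over it $\pi$ is the projection $G\times Z\to Z$.
So $Y$ is a superscheme and $\pi$ is a Zariski $G$-torsor. An invariant morphism out of $G\times Z$ factors uniquely through $Z$, and the same holds over open subsets of $Z$.
These factorizations therefore glue, so $\pi$ is a categorical quotient.

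Finally, $Z$ is cut out in $U$ by $n$ equations, so it is locally of finite type (resp., presentation) if $U$ is. It is a retract of $U$, so it is formally smooth if $U$ is.
Since $|Y|=|X|$, quasi-compactness over $S$ is inherited as well.
\end{proof}

\begin{remark}
In \cite{MOT} freeness means only that $G\times X\to X\times X$ is a monomorphism. The theorem holds with this definition too, since freeness was used only to find $b$.
Indeed, let $\kappa$ be the residue field at $p$, and for odd $f\in\OO_{X,p}$ let $\ell_f$ be the linear part of $f(tp)\in\kappa[t]$.
If all the forms $\ell_f$ vanished on a nonzero $c\in\kappa^n$, then the point $c\epsilon\in G(\kappa[\epsilon])$, with $\epsilon$ odd, would fix $p$.
So there are odd $f_1,\ldots,f_n$ for which the $\ell_{f_i}$ are linearly independent. For $b=f_1\cdots f_n$ we get $b(tp)=\ell_{f_1}\cdots\ell_{f_n}$, which has nonzero integral.
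\end{remark}

\section{Embeddings into $\Pi$-projective spaces}

\subsection{Homogeneous coordinates}

A superscheme is {\it projective} (resp., {\it $\Pi$-projective}) if it has a closed embedding into some $\P^{r|s}$ (resp., some $\P^{N-1}_\Pi$).
Here $\P^{N-1}_\Pi$ parametrizes the $1|1$-dimensional subspaces of an $N|N$-dimensional superspace that are stable under an odd involution $\sigma$.

We use the standard homogeneous coordinates on $\P^{N-1}_\Pi$ (see \cite[V.6]{M}, \cite[Sec.\ 3]{K}). Forget the grading on $\OO_T$, and view it as a sheaf of noncommutative rings.
A morphism $T\to\P^{N-1}_\Pi$ is given locally by a tuple $(f_1:\ldots:f_N)$ of sections of $\OO_T$, one of which is invertible, up to simultaneous right multiplication by a unit.
Namely, take $\sigma$ right linear and a basis $(\mathbf e_j,\sigma\mathbf e_j)$ with $\mathbf e_j$ even. The tuple stands for the span of
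$w=\sum_j(\mathbf e_jf_j^++\sigma(\mathbf e_j)f_j^-)$ and $\sigma(w)$, and replacing $w$ by $wu^++\sigma(w)u^-$ replaces $f_j$ by $f_ju$.

The same tuples, taken up to even units only, describe morphisms to $\P^{N-1|N}$. The group of units modulo even units is identified with $\A^{0|1}$ by $u\mapsto u^-/u^+$. Hence
\begin{equation}\label{std-torsor}
\P^{N-1|N}\to\P^{N-1}_\Pi
\end{equation}
is an $\A^{0|1}$-torsor. This is the torsor of \cite[Ex.\ 2.3]{P}.

\subsection{The criterion}

\begin{theorem}\label{Pi-thm}
(i) Every $\Pi$-projective superscheme carries an $\A^{0|1}$-torsor with projective total space.

\noindent
(ii) Let $X$ be a superscheme over an algebraically closed field $k$ with $H^0(X,\OO_X)^+=k$, and let $\wt X\to X$ be an $\A^{0|1}$-torsor with $\wt X$ projective.
If the pull-back map $H^1(X,\OO_X)^-\to H^1(\wt X,\OO_{\wt X})^-$ vanishes, then $X$ is $\Pi$-projective.
\end{theorem}

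We identify the underlying spaces of $\wt X$ and $X$. In the following lemma gradings are forgotten.

\begin{lemma}\label{eigen-lem}
Under the assumptions of (ii), every even line bundle $L$ on $\wt X$ admits a surjection of left $\OO_X$-modules $q:L\to W$, where $W$ is locally free of rank one.
\end{lemma}

\begin{proof}
Define an odd operator $v$ on $\OO_{\wt X}$ by $f(tx)=f+v(f)t$. Locally $\OO_{\wt X}=\OO_X\oplus\OO_X\theta$, where $\theta$ is the coordinate along the fibers, and $v(a+b\theta)=b$ for $a,b\in\OO_X$.
Writing $h'=h^+-h^-$, we have
$$v^2=0,\qquad \ker v=\OO_X,\qquad v(fh)=f\,v(h)+v(f)\,h'.$$

Choose even local generators $e_i$ of $L$, with $e_i=g_{ij}e_j$. The odd functions $v(g_{ij})/g_{ij}$ form an additive cocycle. They are killed by $v$, since $v(g_{ij})^2=0$, so they lie in $\OO_X^-$.
By assumption, $v(g_{ij})/g_{ij}=a_i-a_j$ for some odd local functions $a_i$ on $\wt X$. Hence the formulas
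$\nabla(fe_i)=(v(f)+fa_i)e_i$
agree on overlaps and define an operator on $L$. It satisfies
$$\nabla(fs)=f\,\nabla(s)+v(f)\,s',\qquad \nabla^2(fe_i)=f\,v(a_i)\,e_i.$$
The functions $v(a_i)$ glue to an element of $H^0(X,\OO_X)^+=k$. So $\nabla^2=\la^2$ for some $\la\in k$, possibly zero. Put
$$W=\ker(\nabla-\la),\qquad q=\nabla+\la:L\to W.$$
Since $\nabla$ is left $\OO_X$-linear, so is $q$. The local section
$$z=q(\theta e_i)=(1+\theta a_i+\la\theta)\,e_i$$
of $W$ generates $L$ over $\OO_{\wt X}$, and so does $z'$. As $(\nabla-\la)(fz)=v(f)z'$, the section $fz$ lies in $W$ exactly when $f\in\OO_X$.
Thus $z$ is a local basis of $W$, and $q$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Pi-thm}]
(i) Restrict the torsor \eqref{std-torsor} to the given closed sub-superscheme of $\P^{N-1}_\Pi$.

\noindent
(ii) Embed $\wt X$ into $\P^{r|s}$ and apply Lemma \ref{eigen-lem} to $L=\OO(3)|_{\wt X}$. Let $s_1,\ldots,s_N$ be the sections of $L$ given by the cubic monomials.
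We claim that for every closed sub-superscheme $\zeta\subset X$ of length $1$ or $2$, with ideal $\II$,
\begin{equation}\label{span-eq}
q(s_1),\ldots,q(s_N)\ \text{ span }\ W/\II W\ \text{ over } k.
\end{equation}
It suffices to show that the $s_j$ span $L/\II L$, which is the restriction of $L$ to the preimage $\Spec R\subset\wt X$ of $\zeta$. Note that $\dim_kR\le4$.
Choose an even linear form $x_0$ that vanishes at no point of $\Spec R$. Then $R$ is generated by the ratios of the homogeneous coordinates to $x_0$.
The subspaces $R_d\subset R$ of polynomials of degree $\le d$ in these ratios start with $R_0=k$ and increase strictly until they reach $R$. So $R_3=R$, which proves the claim.

Write $q(s_j)=f_jz$ for a local basis $z$ of $W$. By \eqref{span-eq} for length $1$, some $f_j$ is invertible at each closed point. A change of $z$ multiplies all the $f_j$ on the right by a unit.
We therefore get a morphism
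$$\varphi=(f_1:\ldots:f_N):X\to\P^{N-1}_\Pi.$$
Suppose that the fiber of $\varphi$ over a $k$-point $(c_1:\ldots:c_N)$ contains some $\zeta$ of length $2$. Then $f_j|_\zeta=c_ju$ for a unit $u$, so the $q(s_j)$ span only a line in the
$2$-dimensional space $W/\II W$. This contradicts \eqref{span-eq}. Hence each fiber over a closed point is empty or equal to $\Spec k$.

We conclude as in the classical case (cf.\ \cite[Prop.\ II.7.3]{H}). The superscheme $X$ is of finite type and has the same reduced scheme as $\wt X$, so it is proper.
Thus $\varphi_{\rm red}$ is proper with finite fibers, hence finite. Filtering $\OO_X$ by the powers of its nilradical, we see that $\varphi$ is finite too.
By the description of the fibers and Nakayama's lemma, $\OO_{\P^{N-1}_\Pi}\to\varphi_*\OO_X$ is surjective. So $\varphi$ is a closed embedding.
\end{proof}

\end{document}
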